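# Three-dimensional effects destroy the dimer resonance: a classification of extended states in disordered polymer chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider an electron in three dimensions bound to a straight chain of point scatterers with short-range correlated disorder. In the nearest-neighbor approximation, randomly placed dimers are transparent at a resonant energy. We keep the couplings between all pairs of sites and prove that this transparency is lost. More generally, for any finite list of defect types and all energies below an explicit threshold, the Lyapunov coefficient vanishes if and only if a standing wave of the perfect chain has a node at every possible impurity site. Away from these nodal energies we prove exponential dynamical localization for the three-dimensional Hamiltonian. Dimers have no nodal energies. In the tight-binding limit we find the leading term of their Lyapunov coefficient across the former resonance. The largest localization length there is an explicit multiple of $e^{4\rho}$, where $\rho$ is the lattice spacing divided by the decay length of a single-site bound state.

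## I. INTRODUCTION

Correlations can weaken localization in one dimension. The standard example is the random dimer model [1], which has been proposed as an explanation of conduction in polyaniline [2]. Its spectrum is pure point, and dynamical localization holds away from finitely many energies [3,4]. At a resonant energy, however, the transfer matrices commute. The solutions are then extended, the localization length diverges, and wave packets spread superdiffusively [5].

These results concern nearest-neighbor chains, whereas an electron on a polymer can tunnel through the surrounding space. Domínguez-Adame, Diez and Sánchez [6] therefore asked whether the resonance survives in a chain of three-dimensional (3D) scatterers. They concluded that it does, and that it produces extended states in the thermodynamic limit. Their calculation drops all couplings beyond nearest neighbors. These couplings are small, but commutation is an exact condition, so the question has remained open for the 3D Hamiltonian itself.

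The rigorous theory known to us does not settle it. The localization theorems for 3D point interactions [7,8] assume continuously distributed strengths, as does a recent theorem for power-law hopping at all disorders [9]. For two-valued disorder with infinite-range hopping, Liu, Shi and Zhang [10] proved localization near the spectral edge when the hopping has a rational symbol, and left other exponentially decaying hoppings open. Here the symbol is logarithmic, the disorder is both discrete and correlated, and the relevant energies lie inside the band.

We solve the problem without truncation, below an energy threshold that lies well above the resonance studied in Ref. [6]. The long-range couplings give the Green function a branch cut, which makes two distant defects reflect even when each is transparent alone. The only way to avoid this is for the wave to vanish at every impurity. Such nodal states are familiar from other models [11,12]. What is new is that they are the only exceptions.

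To pass from two defects to the random lattice, we construct exact $2\times2$ transfer matrices with exponentially decaying memory. We then adapt several known methods. Positivity rests on Ledrappier's invariance principle [13], used as in Refs. [14,15]. The large deviation estimate follows Furstenberg and Kifer [16], and the elimination of double resonances follows Ref. [17]. The expansion of the Lyapunov coefficient is of Pastur–Figotin type [18].

Section II sets up the model and treats in turn the perfect lattice, one and two defects, and the random lattice. Section III contains the classification (Theorem 1), the localization length at the dimer resonance (Theorem 2), and localization in 3D (Theorem 3). Section IV discusses their scope.

## II. EXACT TREATMENT OF THE MULTICENTER PROBLEM

### A. Schrödinger equation for point scatterers

We put $\hbar=2m=1$ and place scatterers at $\mathbf R_n=(n,0,0)$, $n\in\mathbb Z$. The $n$th has inverse scattering length $v_n$, called $\rho_n$ in Ref. [6]. Write the energy as $E=-\rho^2$ with $\operatorname{Re}\rho>0$, and let $\mathcal G_{E,n}(\mathbf r)=e^{-\rho|\mathbf r-\mathbf R_n|}/4\pi|\mathbf r-\mathbf R_n|$. The self-adjoint Hamiltonian $H$ on $L^2(\mathbb R^3)$ is defined by its resolvent [19]:

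$$
(H-E)^{-1}=(-\nabla^2-E)^{-1}+4\pi\sum_{n,m}(A^{-1})_{nm}\,|\mathcal G_{E,n}\rangle\langle\mathcal G_{\bar E,m}|, \tag{1}
$$

$$
A_{nn}=\rho-v_n,\qquad A_{nm}=-\frac{e^{-\rho|n-m|}}{|n-m|}\quad(n\ne m). \tag{2}
$$

For $\operatorname{Im}E>0$, the operator $A^{-1}$ is bounded on $\ell^2(\mathbb Z)$, is analytic in $E$, and has positive imaginary part [11,19].

Stationary states have the form $\sum_n\chi_n\mathcal G_{E,n}$ with $A\chi=0$. Deleting the entries with $|n-m|\ge2$ gives Eq. (12) of Ref. [6]. We instead sum the Fourier series. With $(\Delta\chi)_n=\chi_{n+1}+\chi_{n-1}$ and $\rho>0$, this gives

$$
A=\log Y-v,\qquad Y=2\cosh\rho-\Delta. \tag{3}
$$

### B. Quasi-one-dimensional polymer models

Fix finitely many *words* $w_0,w_1,\dots$, each a finite list of strengths. The word $w_0$ consists of one or more *host* sites, of strength $v_{\rm h}$. Sites of any other strength are *impurities*, and at least one word contains an impurity.

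The lattice is the concatenation of the words $w_{\omega_j}$, $j\in\mathbb Z$. The letters $\omega_j$ are independent and identically distributed, and every word has positive probability. The $j$th word starts at site $s_j$, with $s_0=0$. In the dimer model, $w_0=(v_{\rm h})$ and $w_1=(v_{\rm d},v_{\rm d})$.

Let $v_+$ and $v_-$ be the largest and smallest strengths. We work in the *window*

$$
4\cosh\rho>e^{v_+},\qquad r:=\frac{v_+-v_-}{2}<\frac{\sinh^2\rho}{2+\sinh^2\rho}. \tag{4}
$$

For $r<1$ this is a half-line of energies $E<E_*$.

By Eq. (3), the negative spectrum lies in the range $e^{v_-}-2\le2\cosh\rho\le e^{v_+}+2$. The window therefore contains the whole negative spectrum if $v_+-v_-<\log2$ is fixed and $v_-$ is large. This allows disorder much stronger than the hopping $e^{-\rho}$. For the polyacetylene values $v_{\rm h}=1.466$, $v_{\rm d}=1.550$ of Ref. [6], the negative spectrum lies in $0.56<\rho<1.89$, and the window contains all $\rho\ge0.59$.

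Let $X_a$ be the space of sequences with $e^{-an}\chi_n\in\ell^2$. Throughout, $c$ and $C$ are positive constants independent of the configuration, and $\asymp$ means equality up to such factors.

**Lemma 1.** *For $\rho$ in the window there is $a_0\in(0,\rho)$ such that $A$ is invertible on $X_{\pm a}$ for every $a\in[a_0,\rho)$. The kernels $G^\pm$ of the inverses do not depend on $a$. Their norms are bounded uniformly in the configuration and locally uniformly in $\rho$.*

*Proof.* Put $\bar v=(v_++v_-)/2$, and let $t+is$ lie in the closed disk with center $\bar v$ and radius $r$. The point $2\cosh\rho-e^{t+is}$ belongs to the ellipse $\{2\cos k:|\operatorname{Im}k|<\rho\}$ exactly when

$$
\frac{e^t}{\cos s}\Big(1+\frac{\sin^2s}{\sinh^2\rho}\Big)<4\cosh\rho .
$$

It suffices to check this for $t=\bar v+\sqrt{r^2-s^2}$ and $s\ge0$. It holds at $s=0$ by Eq. (4). The logarithmic derivative of the left side with respect to $s$ is at most

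$$
\frac{s}{\sqrt{1-s^2}}\Big(-\frac1r+1+\frac2{\sinh^2\rho}\Big)\le0,
$$

so it holds on the whole disk. By compactness, all these points lie in a smaller ellipse, given by $|\operatorname{Im}k|<a_0$.

Consequently $|\log(2\cosh\rho-2\cos k)-\bar v|>r$ for $a_0\le|\operatorname{Im}k|<\rho$. Thus $\log Y-\bar v$ has an inverse of norm less than $1/r$ on $X_{\pm a}$. Its kernel is independent of $a$ by Cauchy's theorem. Since $|v_n-\bar v|\le r$, the Neumann series completes the proof. ∎

Fix $a_0<a<a'<\rho$. Let $\mathcal X=X_a+X_{-a}$, with norm $\|e^{-a|n|}\chi\|_2$, and let $\mathcal N_v$ be the space of solutions of $A\chi=0$ in $\mathcal X$.

Solutions for two configurations $v,v'$ can be matched at infinity by the maps

$$
L\chi=\chi+G_{v'}^+(v'-v)\chi,\qquad R\chi=\chi+G_{v'}^-(v'-v)\chi. \tag{5}
$$

If $v=v'$ far to the left, then $L\chi$ is the unique element of $\mathcal N_{v'}$ with $L\chi-\chi\in X_a$. If $v=v'$ far to the right, then $R\chi$ is the unique element with $R\chi-\chi\in X_{-a}$. By uniqueness, these maps are bijections and commute with translations. For the same reason a composition of left matchings is a left matching, and likewise on the right.

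The role of the Wronskian is played by

$$
[\chi,\chi']_k=\sum_{n<k\le m}A_{nm}(\chi_n\chi'_m-\chi_m\chi'_n),
$$

which satisfies

$$
[\chi,\chi']_{k+1}-[\chi,\chi']_k=\chi_k(A\chi')_k-\chi'_k(A\chi)_k. \tag{6}
$$

It is therefore independent of $k$ on $\mathcal N_v$. If $\chi\in\mathcal X$ and $\chi'\in X_{\mp a}$, it tends to zero as $k\to\pm\infty$, by dominated convergence. Hence $L$ and $R$ preserve it.

### C. Perfect lattices

Put $y=e^{v_{\rm h}}$, and define $\theta$ by the dispersion relation

$$
2\cos\theta=2\cosh\rho-y. \tag{7}
$$

The proof of Lemma 1 shows that $|\operatorname{Im}\theta|<a_0$. The symbol of $(\log Y-v_{\rm h})/(Y-y)$ is analytic and nonzero for $|\operatorname{Im}k|<\rho$. The solution space $\mathcal N_{\rm h}$ of the perfect lattice thus consists of the solutions of $\Delta\varphi=2\cos\theta\,\varphi$.

We identify $\mathcal N_{\rm h}$ with $\mathbb C^2$ through $(\varphi_0,\varphi_{-1})$. Evaluation on $e^{\pm i\theta n}$, and continuity at the band edges, give $[\varphi,\varphi']=(\varphi_0\varphi'_{-1}-\varphi_{-1}\varphi'_0)/y$.

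Any configuration can be joined to the perfect lattice by one left and one right matching. So every $\mathcal N_v$ has dimension two, and consequently does not depend on the choice of $a\in[a_0,\rho)$.

Cauchy's formula around the negative axis gives

$$
F(\xi):=\frac1{\log\xi}-\frac1{\xi-1}=\int_0^\infty\frac{dt}{(\xi+t)(\pi^2+\log^2t)} .
$$

The Green function $G^+$ of the perfect lattice is therefore

$$
G_{\rm h}=y\,g+b,\qquad b=F(Y/y). \tag{8}
$$

Here $g$ inverts $Y-y$ on $X_a$. Its convolution kernel is $-\sin n\theta/\sin\theta$ for $n>0$ and zero for $n\le0$.

The kernel of $(2\cosh s-\Delta)^{-1}$ is $e^{-s|n|}/2\sinh s$. Substituting $t(s)=2(\cosh s-\cosh\rho)/y$, we find

$$
b(n)=\int_\rho^\infty\frac{e^{-s|n|}\,ds}{\pi^2+\log^2t(s)}\le Ce^{-\rho|n|}. \tag{9}
$$

This branch-cut term is absent from the nearest-neighbor approximation.

### D. Scattering from one and two defects

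Let $W$ be a finite concatenation of words, placed on the sites $0,\dots,|W|-1$ of an otherwise perfect lattice, and put $V=v-v_{\rm h}$. An incoming wave $\varphi\in\mathcal N_{\rm h}$ determines the solution

$$
\chi=L\varphi=\varphi+G_{\rm h}\sigma,\qquad\sigma=V\chi .
$$

The source $\sigma$ vanishes if and only if $V\varphi=0$. The outgoing wave $\varphi'=R\chi\in\mathcal N_{\rm h}$ equals $\varphi+yg\sigma$ to the right of $W$. With $(S_d\chi)_n=\chi_{n+d}$, we define the transfer matrix by $M_W\varphi=S_{|W|}\varphi'$. It is real and has determinant one.

Let $D$ be the set of sites that carry an impurity for at least one $W$, and let $q$ be the greatest common divisor of the differences of elements of $D$. Since $D+|w_i|\subset D$, the number $q$ divides every word length. All impurities of all configurations therefore lie in one class $n_0+q\mathbb Z$. We call an energy **nodal** if

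$$
2\cosh\rho=e^{v_{\rm h}}+2\cos(\pi j/q)\quad\text{for some }j\in\{1,\dots,q-1\}. \tag{10}
$$

A nonzero host wave vanishing at $n_0\in D$ is a multiple of $\sin\theta(n-n_0)/\sin\theta$. Thus the nodal energies are exactly those at which a nonzero host wave vanishes on $D$. If $w_0$ is a single site, or if some word contains adjacent impurities, then $q=1$ and there are none.

**Lemma 2.** *Let $E$ lie in the window. If a set $\mathcal L$ of one or two complex lines in $\mathcal N_{\rm h}$ is invariant under all $M_W$, then $E$ is nodal.*

*Proof.* Suppose $E$ is not nodal, and let $\varphi$ span a line of $\mathcal L$. Choose $W$ on which $\varphi$ induces a source $\sigma_1\ne0$. Then choose $W'$ on which $M_W\varphi$ induces a source $\sigma'\ne0$.

Consider the sample $Ww_0^{2k}W'$, whose second part starts at $d=|W|+2k|w_0|$. Write its potential as $V=V_1+V_2$. Since $M_{w_0}^2$ fixes each line of $\mathcal L$, the wave leaving $W$ satisfies $S_d\varphi'=\kappa M_W\varphi$, where $|\kappa|^{\pm1}\le Ce^{ad}$. On $W'$ alone this wave would induce the source $\sigma_2=\kappa S_{-d}\sigma'$. Set

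$$
\tilde\chi=\varphi+G_{\rm h}(\sigma_1+\sigma_2),\qquad f=V_1b\sigma_2+V_2b\sigma_1 .
$$

Equation (8) gives $V\tilde\chi=\sigma_1+\sigma_2+f$, so $A\tilde\chi=-f$. The exact solution is $\chi=\tilde\chi+G^+f$. By Eq. (9),

$$
\|f\|_{X_a}\le C|\kappa|e^{-\rho d},\qquad\|f\|_{X_{-a}}\le Ce^{(a-\rho)d}. \tag{11}
$$

Translated to the end of the sample, the outgoing waves of $\tilde\chi$ and $\chi$ are $\kappa M_{W'}M_W\varphi$ and $M_{Ww_0^{2k}W'}\varphi$. Both lie on lines of $\mathcal L$, and the first has norm $\asymp|\kappa|$. Their difference comes from $yg(f+VG^+f)$, and is $O(|\kappa|e^{(a-\rho)d})$ by Eq. (11). For large $d$ they must therefore lie on the same line.

It follows that $[\chi,\tilde\chi]_n\to0$ in both directions. Summing Eq. (6) gives $\langle\chi,f\rangle=0$, where $\langle\chi,f\rangle=\sum_n\chi_nf_n$ is the bilinear pairing. Written out, this reads

$$
2\langle\sigma_1,b\sigma_2\rangle+\langle V_1b\sigma_2,b\sigma_2\rangle+\langle V_2b\sigma_1,b\sigma_1\rangle+\langle G^+f,f\rangle=0 .
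$$

The last three terms are $O(|\kappa|e^{(a-2\rho)d})$, by Eqs. (9) and (11). Put $\hat\sigma(s)=\sum_n\sigma_ne^{sn}$. Dividing by $\kappa$, we obtain

$$
\int_\rho^\infty e^{-sd}\,\frac{\hat\sigma_1(s)\,\hat\sigma'(-s)}{\pi^2+\log^2t(s)}\,ds=O\big(e^{-(2\rho-a)d}\big). \tag{12}
$$

The numerator is entire and not identically zero. After multiplication by a constant, it has positive real part on some interval $(\rho,\rho+3\delta)$, and we may take $3\delta<\rho-a$. This interval contributes at least $ce^{-(\rho+2\delta)d}$ to the real part of the integral. The rest of the integral is $O(e^{-(\rho+3\delta)d})$. This contradicts Eq. (12) as $k\to\infty$. ∎

### E. Transfer matrices for a lattice with random defects

Because of the branch cut, $M_{WW'}$ need not equal $M_{W'}M_W$. We recover a product structure by giving the matrices a memory.

Let $T$ be the shift of the letters. The *past* $\omega^-$ is obtained from $\omega$ by setting $\omega_j=0$ for $j\ge0$, and the *future* $\omega^+$ by setting $\omega_j=0$ for $j<0$. Define

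$$
\Phi_\omega:\mathcal N_\omega\xrightarrow{L}\mathcal N_{\omega^-}\xrightarrow{R}\mathcal N_{\rm h},\qquad
\Psi_\omega:\mathcal N_\omega\xrightarrow{R}\mathcal N_{\omega^+}\xrightarrow{L}\mathcal N_{\rm h},
$$

$$
B(\omega)=\Phi_{T\omega}S_{s_1}\Phi_\omega^{-1},\qquad Z(\omega)=\Psi_\omega\Phi_\omega^{-1}. \tag{13}
$$

Put $B_j(\omega)=\Phi_{T^j\omega}S_{s_j}\Phi_\omega^{-1}$, which equals $B(T^{j-1}\omega)\cdots B(\omega)$ for $j>0$. We measure a solution near the $j$th word by $\|\chi\|_{(j)}=\|e^{-a|n-s_j|}\chi\|_2$.

**Lemma 3.** *The matrices $B$ and $Z$ are bounded, belong to $SL(2,\mathbb R)$, and have the following properties.*

1. *$B$ depends only on the letters with $j\le0$, and $\|B_j(\omega)\Phi_\omega\chi\|\asymp\|\chi\|_{(j)}$ for $\chi\in\mathcal N_\omega$.*
2. *$B_k(\omega^+)=M_W$ for $W=w_{\omega_0}\cdots w_{\omega_{k-1}}$.*
3. *$\tilde B(\omega)=Z(T\omega)B(\omega)Z(\omega)^{-1}$ depends only on $\omega^+$, and $Z(\omega^-)=1$.*
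4. *$B$ and $Z$ are locally Lipschitz in $\rho$. Changing the letters with $|j|>k$ changes them by at most $Ce^{-ck}$.*

*Proof.* The matchings are real, are uniformly bounded on $\mathcal X$ together with their inverses, and preserve the Wronskian. This gives the first assertion and the norm comparison.

If $\omega$ and $\omega'$ agree for $j\le0$, the left matching between them satisfies $\Phi_{\omega'}L=\Phi_\omega$ and $\Phi_{T\omega'}S_{s_1}L=\Phi_{T\omega}S_{s_1}$. Hence $B(\omega)=B(\omega')$. The same argument with $R$ and $\Psi$ applies to $\tilde B$. Property 2 and the identity $Z(\omega^-)=1$ follow from the definitions.

For property 4, compare the maps (5) one at a time. Solutions grow at most like $e^{a_0|n|}$. So in the formula for $L$, both $(v'-v)\chi$ and $G^+(v'-v)\chi$ are bounded in $X_{a_0}\cap X_{a'}$. Their restrictions to $|n|\ge k$ are then $O(e^{-ck})$ in $X_a$. The resolvent identity $G^+_{v_1}-G^+_{v_2}=G^+_{v_1}(v_1-v_2)G^+_{v_2}$ gives the required bound, and $R$ is treated in the same way. Finally, $A$ and the host solutions are analytic in $\rho$ in these spaces. ∎

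## III. RESULTS AND DISCUSSION

### A. Transmission and Lyapunov coefficients

Let $\gamma=\lim_n n^{-1}\mathbb E\log\|B_n\|$. The Lyapunov coefficient per site is $\Gamma=\gamma/\mathbb Es_1$. By Lemma 3 and Oseledets' theorem, $\pm\Gamma$ are the almost sure growth rates of the solutions in $\mathcal N_\omega$.

For $0<\theta<\pi$, a finite sample has a solution with asymptotic forms $e^{i\theta n}+r'e^{-i\theta n}$ on the left and $te^{i\theta n}$ on the right. Its transmission coefficient is $\tau=|t|^2$. In the basis $e^{\pm i\theta n}$, the matrix $M_W$ belongs to $SU(1,1)$ and has diagonal entries of modulus $1/|t|$. Hence $\tau\asymp\|M_W\|^{-2}$.

**Theorem 1.** *Let $E$ lie in the window (4). Then $\Gamma(E)=0$ if and only if $E$ is nodal. In particular, for random dimers of any concentration, $\Gamma>0$ throughout the window.*

*If $E$ is not nodal and lies inside the host band, the transmission coefficient of the first $k$ words satisfies $s_k^{-1}\log\tau\to-2\Gamma(E)<0$ almost surely.*

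*Proof.* At a nodal energy, $\chi_n=\sin\theta(n-n_0)$ solves $A\chi=0$ in every configuration. It has $\|\chi\|_{(j)}\asymp1$, so $\gamma=0$. From now on, let $E$ be non-nodal.

*Step 1: no invariant structure.* A measurable family $\mathfrak m_\omega$ of probability measures on the real projective line is *invariant* if $B(\omega)\mathfrak m_\omega=\mathfrak m_{T\omega}$ almost surely. We claim that no invariant family satisfies, almost surely, both

$$
\mathfrak m_\omega=\mathfrak m^-(\omega^-)\quad\text{and}\quad Z(\omega)\mathfrak m_\omega=\mathfrak m^+(\omega^+). \tag{14}
$$

Suppose one does. Past and future are independent and $Z$ is continuous. Fixing a typical future in $\mathfrak m^-=Z^{-1}\mathfrak m^+$ shows that $\mathfrak m^-$ has a continuous version, and the same holds for $\mathfrak m^+$. The law of $\omega$ has full support, so invariance and the identity $Z\mathfrak m^-=\mathfrak m^+$ then hold for every $\omega$.

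Since $Z(\omega^-)=1$, the measure $\mathfrak m^-$ is constant. By Lemma 3 it is preserved by every $M_W$. Now consider a subgroup of $SL(2,\mathbb R)$ that preserves a probability measure on the projective line. If it is relatively compact, it fixes a complex line. Otherwise the measure is supported on at most two points. Both cases contradict Lemma 2.

*Step 2: positivity.* We use Ledrappier's theorem [13] in the following form. If a bounded $SL(2,\mathbb R)$ cocycle over a Bernoulli shift depends only on the letters with $j\ge0$ and has zero exponent, then every invariant family depends almost surely only on those letters.

Invariant families exist by compactness. If $\gamma=0$, apply the theorem to $\tilde B$, and also to $B(T^{-1}\omega)^{-1}$ over the reversed shift. This gives Eq. (14), which is impossible. Hence $\gamma>0$.

*Step 3: large deviations.* Appending a random letter defines a Feller Markov chain on the compact space of pairs $(\omega^-,\mathbf e)$, where $\mathbf e$ is a direction. We claim that the mean of $\log\|B\mathbf e\|$ equals $\gamma$ under every stationary measure.

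If not, this fails for an ergodic stationary measure. By the theorems of Birkhoff and Oseledets, $\mathbf e$ is then almost surely the contracting direction $\mathbf e^s(\omega)$. The pair $(\omega^-,\mathbf e)$ is independent of the future, so $\mathbf e^s$ depends only on $\omega^-$. But $Z\mathbf e^s$ is the contracting direction of $\tilde B$, and depends only on $\omega^+$. The point masses at $\mathbf e^s$ would thus satisfy Eq. (14). This proves the claim.

Every limit of time-averaged laws of the chain is stationary. Therefore $n^{-1}\mathbb E[\log\|B_n\mathbf e\|\mid\omega^-]\to\gamma$, uniformly in $(\omega^-,\mathbf e)$. Given $\delta>0$, fix a block length for which the error is below $\delta/2$. By Lemma 3 this bound persists on a neighborhood of $E$. Azuma's inequality for successive blocks then gives

$$
\mathbb P\Big(\big|n^{-1}\log\|B_n\|-\gamma(E)\big|>\delta\;\Big|\;\omega^-\Big)\le Ce^{-cn} \tag{15}
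$$

for every past and every energy in that neighborhood. Taking the perfect lattice as the past and applying the Borel–Cantelli lemma proves the statement about $\tau$. ∎

### B. Localization length at the dimer resonance

Let dimers have probability $p$ and single host sites probability $p'=1-p$. Put

$$
x=e^{-v_{\rm h}},\quad\lambda=e^{v_{\rm d}}-e^{v_{\rm h}},\quad\varepsilon=2\cosh\rho-e^{v_{\rm d}},\quad h=\frac{\lambda^2x^2}{12},\quad\eta=|\varepsilon|+x^2 .
$$

Then $2\cos\theta=\lambda+\varepsilon$. The tight-binding limit is $x\to0$. In this limit the resonance of Ref. [6] lies inside the band when $|\lambda|<2$, and $\varepsilon$ measures the detuning.

**Theorem 2.** *Fix $0<p<1$ and $0<|\lambda|<2$. As $\eta\to0$,*

$$
\Gamma=\frac{2}{(1+p)(4-\lambda^2)}\left[\frac p{p'}\Big(\frac{\lambda\varepsilon}2+p'^2h\Big)^2+p^2p'^2h^2\right]+O\big(\eta^{5/2}|\log\eta|\big). \tag{16}
$$

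*Consequently, for any sufficiently small fixed $\varepsilon_0>0$, as $v_{\rm h}\to\infty$,*

$$
\sup_{|\varepsilon|\le\varepsilon_0}\frac1\Gamma=(1+o(1))\,\frac{72(1+p)(4-\lambda^2)}{p^2(1-p)^2\lambda^4}\,e^{4v_{\rm h}}. \tag{17}
$$

*Proof.* Let $P$ project onto the impurity sites. On each fixed weighted space, $x^{-1}A=\lambda+\varepsilon-\Delta-\lambda P+O(x)$. Since $|2\cos k|>7$ for $|\operatorname{Im}k|\ge2$, we may take $(a_0,a,a')=(2,3,4)$. Then $G^\pm=O(1/x)$ and $v'-v=O(x)$, so the bounds on $B$ and its memory in Lemma 3 are uniform as $\eta\to0$.

*Step 1: effective equation.* For a solution $\chi$, put $\sigma=V\chi$ and $u=\chi-b\sigma$. The definition of $F$ gives

$$
(Y-y)u=y\sigma,\qquad\frac1{v_{\rm d}-v_{\rm h}}=\frac1{\lambda x}+F(1+\lambda x).
$$

Hence $Pu=(\lambda^{-1}+PQP)\,y\sigma$, where

$$
Q=x\big[F(1+\lambda x)-F(1+x(\lambda+\varepsilon-\Delta))\big]=\frac{x^2}{12}(\varepsilon-\Delta)+O(x^3).
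$$

We used $F(1+t)=\tfrac12-\tfrac t{12}+O(t^2)$. Eliminating $\sigma$ yields

$$
(\lambda+\varepsilon-\Delta-U)u=0,\qquad U=\lambda P(1+\lambda QP)^{-1}=\lambda P+hP\Delta P+O(x\eta). \tag{18}
$$

To leading order, the 3D couplings change the hopping between adjacent impurities from $1$ to $1+h$.

*Step 2: transfer matrices.* In the configuration $\omega^-$ the source vanishes for $n\ge0$, so $\Phi\chi=(u_0,u_{-1})$. Normalize this vector. Appending a host site multiplies $z=u_0-e^{-i\theta}u_{-1}$ by $e^{i\theta}$.

Now append a dimer, and mark the left-matched quantities with primes. We have $u'-u\in X_a$ and

$$
(\lambda+\varepsilon-\Delta-U')(u'-u)=(U'-U)u .
$$

After telescoping, each term of the Neumann series for $U'-U$ contains a factor $P'-P$, which maps $\mathcal X$ into $X_a$. We may therefore replace $U$ and $U'$ by their leading terms, with an error $O(x\eta)$ in $X_a$. What remains is a three-term recursion with a source on the sites $-1,0,1$. Its solution in $X_a$ vanishes for $n\le-1$. Thus $u'_n=u_n+O(x\eta)$ for $n=-2,-1$.

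Recall that $\omega_j=1$ for a dimer and $\omega_j=0$ for a host site. Up to $O(x\eta)$, Eq. (18) at the sites $-1,0,1$ gives

$$
(1+h\omega_{-1})u'_0=u_0,\qquad(1+h\omega_{-1})u_{-1}+(1+h)u'_1=\varepsilon u'_0,\qquad(1+h)u'_0+u'_2=\varepsilon u'_1 .
$$

Put $h'=h(1-\omega_{-1})$. Since $x\le\eta^{1/2}$, we get, up to $O(\eta^{3/2})$,

$$
u'_2=-(1+h')u_0-\varepsilon u_{-1},\qquad u'_1=-(1-h')u_{-1}+\varepsilon u_0 .
$$

For real solutions, both cases take the form $z_{j+1}=e^{i\vartheta_j}(\alpha_jz_j+\beta_j\bar z_j)$, with $\vartheta_j=\theta$ for a host site and $\vartheta_j=\pi$ for a dimer. Here $|\alpha_j|^2-|\beta_j|^2=1$, $\alpha_j=1+O(\eta)$, and

$$
\beta_j=\frac{ie^{-i\theta}}{\sin\theta}\,\xi_j+O(\eta^{3/2}),\qquad\xi_j=\omega_j\big[\varepsilon'+h(1-\omega_{j-1})\big],\qquad\varepsilon'=\varepsilon\cos\theta. \tag{19}
$$

*Step 3: averaging.* Take a stationary version of the Markov chain in the proof of Theorem 1. Put $\Theta_j=\bar z_j/z_j$ and $\zeta_j=e^{-2i\vartheta_j}$. Then

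$$
\gamma=\mathbb E\log|\alpha_0+\beta_0\Theta_0|=\tfrac12\mathbb E|\beta_0|^2+\operatorname{Re}\mathbb E\Big[\frac{\beta_0}{\alpha_0}\Theta_0-\tfrac12\beta_0^2\Theta_0^2\Big]+O(\eta^3),
$$

$$
\Theta_{j+1}=\zeta_j\big[\Theta_j+\bar\beta_j+(\bar\alpha_j-\alpha_j)\Theta_j-\beta_j\Theta_j^2\big]+O(\eta^2). \tag{20}
$$

The angle $\theta$ stays away from $0$, $\pi/2$ and $\pi$, so $|\mathbb E\zeta_0^k|\le1-c$ for $k=1,2$. Choose an integer $\ell\asymp|\log\eta|$ large enough for two things to hold: $(1-c)^\ell\le\eta^3$, and $\alpha_j,\beta_j$ depend only on $\omega_{j-\ell},\dots,\omega_j$ up to $O(\eta^3)$.

Let $f$ be a bounded function of the letters with index at least $j-\ell$. Then

$$
\mathbb E[f\Theta_j^k]=O(\ell\eta)\sup|f|,\qquad k=1,2. \tag{21}
$$

Indeed, $\Theta_j=\zeta_{j-1}\cdots\zeta_{j-2\ell}\Theta_{j-2\ell}+O(\ell\eta)$, and the earliest $\ell$ phases are independent of all the other factors.

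Iterate Eq. (20) $2\ell$ times inside $\mathbb E[(\beta_0/\alpha_0)\Theta_0]$. The term containing only phases and $\Theta_{-2\ell}$ is $O(\eta^3)$, by the same independence. Equation (21) bounds every other term containing $\Theta$. We obtain

$$
\gamma=\tfrac12\mathbb E|\beta_0|^2+\operatorname{Re}\sum_{j=1}^{2\ell}\mathbb E\big[\beta_0\bar\beta_{-j}\,\zeta_{-1}\cdots\zeta_{-j}\big]+O(\ell^2\eta^3).
$$

Inserting Eq. (19) costs $O(\ell\eta^{5/2})$, and leaves the same expression in the $\xi_j$, divided by $\sin^2\theta$.

Write $\zeta=e^{-2i\theta}$ and $\langle\zeta\rangle=p+p'\zeta$. We have $\mathbb E\xi_0^2=p[\varepsilon'^2+p'(2\varepsilon'h+h^2)]$, and

$$
\mathbb E[\xi_0\xi_{-j}\zeta_{-1}\cdots\zeta_{-j}]=p^2(\varepsilon'+p'h)\times
\begin{cases}\varepsilon',&j=1,\\ \langle\zeta\rangle^{j-2}\big(\varepsilon'\langle\zeta\rangle+p'h\zeta\big),&j\ge2.\end{cases}
$$

Extending the sum to all $j\ge1$ costs $O(\eta^3)$. Since $\operatorname{Re}(1-\zeta)^{-1}=\tfrac12$, its real part is

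$$
\operatorname{Re}\frac{p^2(\varepsilon'+p'h)(\varepsilon'+p'h\zeta)}{p'(1-\zeta)}=\frac{p^2(\varepsilon'^2-p'^2h^2)}{2p'} .
$$

Collecting terms,

$$
2\gamma\sin^2\theta=\frac p{p'}\varepsilon'^2+2pp'\varepsilon'h+pp'^2h^2+O(\ell\eta^{5/2}).
$$

Completing the square, and using $\cos\theta=\lambda/2+O(\eta)$ and $\mathbb Es_1=1+p$, gives Eq. (16). The bracket there is $\asymp\eta^2$, so the error is relatively small. Minimizing over $\varepsilon$ gives Eq. (17). ∎

Setting $h=0$ recovers the quadratic zero of the nearest-neighbor model [5]. The residual term has a simple origin. A run of $k$ consecutive dimers reflects with amplitude proportional to $k\varepsilon'+h$, and no single energy cancels this for all $k$.

For the parameters of Ref. [6] with ten percent impurities ($p=1/19$), the leading term of Eq. (17) is about $2\times10^9$ sites. This figure is only indicative, since we have not bounded the error at $x\approx0.23$.

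### C. Spatial extent of the eigenstates

A positive Lyapunov coefficient does not by itself determine the spectral type, so we now return to the operator on $L^2(\mathbb R^3)$. Let $P_I$ be its spectral projection onto $I$.

**Theorem 3.** *Almost surely, $H$ has pure point spectrum in the window (4), with a basis of exponentially decaying eigenfunctions. If $I$ is a compact interval in the window containing no nodal energy, then for some $c>0$*

$$
\mathbb E\sup_{|f|\le1}\big\|e^{c|\mathbf r|}f(H)P_I\,e^{-|\mathbf r|}\big\|<\infty . \tag{22}
$$

*The supremum is over Borel functions, and includes $f(H)=e^{-itH}$ for all times. For random dimers no energy of the window is excluded.*

*Proof.* By compactness we may take $I$ so short that Eq. (15) holds on a neighborhood of $I$, with one value $\gamma>0$ and with $\delta=\gamma/10$. Let $N$ be large and put $n=\lfloor N/K'\rfloor$. The constants $K$, $k$ and $K'$ will be chosen in that order.

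*Step 1: regular indices.* Given $j$, replace all letters farther than $Kn$ from $j$ by $0$. Call $j$ *regular* at $\rho$ if the resulting configuration satisfies

$$
\|B_n(T^{j-n}\omega)\|\le e^{1.1\gamma n},\qquad\|B_n(T^j\omega)\|\le e^{1.1\gamma n},\qquad\|B_{2n}(T^{j-n}\omega)\|\ge e^{1.8\gamma n}.
$$

By Eq. (15), this fails with probability at most $Ce^{-c_0n}$. By Lemma 3 we can choose $K$ so that restoring the distant letters and moving $\rho$ by at most $e^{-Kn}$ changes these products by at most one.

For $M,M'\in SL(2,\mathbb R)$ and a real unit vector $\mathbf e$,

$$
\|M'M\|\le\|M'\mathbf e\|\,\|M\|+\|M'\|\,\|M^{-1}\mathbf e\| .
$$

Hence, if $j$ is regular at some point within $e^{-Kn}$ of $\rho$, every real $\chi\in\mathcal N_\omega$ at $\rho$ satisfies

$$
\|\chi\|_{(j)}\le e^{-\gamma n/2}\max\big(\|\chi\|_{(j-n)},\|\chi\|_{(j+n)}\big). \tag{23}
$$

*Step 2: no solution is large at two distant places.* Write $\|\chi\|_*=\max_{|j|\le2N}\|\chi\|_{(j)}$. We show that, with probability at least $1-Ce^{-cN}$,

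$$
\|\chi\|_{(0)}\|\chi\|_{(N)}\le e^{-cN}\|\chi\|_*^2\quad\text{for all }E\in I\text{ and all real }\chi\in\mathcal N_\omega. \tag{24}
$$

Take a grid of values of $\rho$ with spacing $e^{-Kn}$, and choose $k$ with $c_0k>K+1$. Regularity events at indices more than $2Kn$ apart are independent. The probability that some grid point has $k$ irregular indices in $[-N,N]$, separated in this way, is at most $Ce^{Kn}N^ke^{-c_0kn}\le Ce^{-n/2}$. Discard this event.

At each energy, the indices in $[-N,N]$ where Eq. (23) can fail are now covered by $k$ intervals of length $4Kn+1$. For large $K'$, each of $[-N/2,0]$ and $[0,N/2]$ contains an interval of length $N/(4k+4)$ that avoids them. Iterate Eq. (23) from the midpoints $j_-$ and $j_+$ of these intervals. If $K'$ is large enough, this gives

$$
\|\chi\|_{(j_\pm)}\le e^{-(K+3)n}\|\chi\|_* .
$$

If $\|\chi\|_{(0)}\le e^{-n}\|\chi\|_*$, Eq. (24) holds. Otherwise restrict $\chi$ and $A$ to $\Lambda=[s_{j_-},s_{j_+})$. Since $a<\rho$,

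$$
\|A_\Lambda\chi_\Lambda\|_2\le C\big(\|\chi\|_{(j_-)}+\|\chi\|_{(j_+)}\big),\qquad
\|\chi_\Lambda\|_2\ge\|\chi\|_{(0)}-\|\chi\|_{(j_-)}-\|\chi\|_{(j_+)} .
$$

So $A_\Lambda$ has an eigenvalue of modulus at most $Ce^{-(K+2)n}$.

Equation (3) gives $\partial_\rho A=2\sinh\rho\,Y^{-1}\ge\tanh(\rho/2)$. Hence $\det A_\Lambda$ has a zero within $e^{-Kn}$ of $\rho$, and it has at most $|\Lambda|$ zeros in all. Over all choices of $j_\pm$ there are at most $CN^3$ such zeros.

These zeros are determined by the letters in $[-N/2,N/2]$, which are independent of those that decide the regularity of $N$. Except with probability $CN^3e^{-c_0n}$, the index $N$ is therefore regular at all the zeros near $I$. Equation (23) at $j=N$ then gives Eq. (24).

*Step 3: spectral measures.* Let $\mu_{lm}(dE)$ be the real positive matrix measure in the Herglotz representation of $A^{-1}$. At a fixed nonreal energy near $I$, the operator $\operatorname{Im}A$ is strictly definite and independent of $v$. It follows that $|\mu_{lm}|(I)\le C$.

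On the negative axis, Stieltjes inversion of $AA^{-1}=1$ and of Eq. (1) gives $A(E)\mu(dE)=0$ and

$$
f(H)P_I=4\pi\sum_{l,m}\int_If(E)\,|\mathcal G_{E,l}\rangle\langle\mathcal G_{E,m}|\,\mu_{lm}(dE). \tag{25}
$$

The sum converges absolutely between compactly supported functions.

Put $\nu=\sum_m(1+m^2)^{-1}\mu_{mm}$, so that $\nu(I)\le C$. For $\nu$-almost every $E$, the matrix $d\mu/d\nu$ is positive semidefinite, with diagonal entries at most $1+m^2$. Its columns lie in the two-dimensional space $\mathcal N_\omega$. It is therefore a sum of at most two matrices $\chi_l\chi_m$, with real $\chi\in\mathcal N_\omega$ and $\chi_m^2\le1+m^2$. These solutions have $\|\chi\|_*\le CN$.

Use Eq. (24) where it holds, and the bound $|\mu_{lm}|(I)\le C$ elsewhere. By stationarity,

$$
\mathbb E\sum_{l\in\text{word }i}\ \sum_{m\in\text{word }j}|\mu_{lm}|(I)\le Ce^{-c_1|i-j|}.
$$

For small $c$ we also have $\|e^{c|\mathbf r|}\mathcal G_{E,l}\|\le Ce^{c|l|}$ and $\|e^{-|\mathbf r|}\mathcal G_{E,m}\|\le Ce^{-c_2|m|}$. Word lengths are bounded, so summing in Eq. (25) proves Eq. (22) when $c$ is small enough.

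By Eq. (1), the resolvent of $H$ is locally compact. The RAGE theorem and Eq. (22) then exclude continuous spectrum in $I$. Taking $f$ to be the indicator of an eigenvalue shows that each eigenspace has a basis with $e^{c|\mathbf r|}\psi\in L^2$. Countably many such intervals cover the window apart from the finitely many nodal energies.

Finally, a nodal energy is not an eigenvalue. If it were, an atom of $\mu$ would give a nonzero $\ell^2$ solution. Its Wronskian with $\sin\theta(n-n_0)$ would vanish, forcing the two to be proportional, which is impossible. ∎

## IV. CONCLUSIONS

We have determined which defects allow extended states on a straight chain of 3D point scatterers, at energies in the window (4). Dimers, trimers and all other defects containing adjacent impurities do not. The Lyapunov coefficient vanishes only when all impurities lie on a sublattice $n_0+q\mathbb Z$ with $q\ge2$, and then exactly at the energies (10) that lie in the window. Everywhere else in the window the electron is dynamically localized. This includes uncorrelated two-valued disorder, in the interior of the band as well as at its edges.

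The extended states reported in Ref. [6] are thus a consequence of the nearest-neighbor truncation. The physical expectation of that work is nevertheless supported for finite chains. The neglected couplings have relative size $e^{-\rho}$, yet the residual reflection amplitude is only of order $e^{-2\rho}$. The localization length at the resonance grows like $e^{4\rho}$, which can far exceed the length of a real polymer.

Our proofs require the conditions (4), which ensure that a two-dimensional space of solutions separates from the branch cut. They do not cover energies above that threshold, contrasts $v_+-v_-\ge2$, or folded chains. We have also not determined the rate of transport at the nodal energies.
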